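\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\mFDR}{\mathrm{mFDR}}
\newcommand{\mFNR}{\mathrm{mFNR}}
\newcommand{\optFNR}{\mathsf{FNR}^*}
\newcommand{\optmFNR}{\mathsf{mFNR}^*}
\newcommand{\NP}{\delta^n_{\mathrm{NP}}}
\newcommand{\oracle}{\delta^n_{\mathrm{OR}}}

\begin{document}

\title{Large-scale Multiple Testing:\\ A Short Proof of the Optimal FDR-FNR Tradeoff}
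\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple testing procedure is commonly judged by its false discovery rate (FDR) and its false non-discovery rate (FNR). Nie and Wu proved that, in the two-group model, the best tradeoff between these rates converges to the greatest convex minorant of the best tradeoff between their marginal versions, and that a mixture of two Neyman-Pearson rules attains the limit. We give a short, self-contained proof of this theorem, for arbitrary null and alternative densities and every FDR level. One elementary inequality for a single test is used twice: for the population it solves the marginal problem, and for the empirical distribution it bounds every compound rule. The proof uses no order statistics, uniform concentration inequality or truncation. The same argument gives the optimal tradeoff when the false discovery proportion is controlled with high probability, and it extends to stationary ergodic data, including hidden Markov models.
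\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and problem formulation}

When many hypotheses are tested together, the standard measure of Type I error is the false discovery rate of Benjamini and Hochberg \cite{BH95}. Genovese and Wasserman \cite{GW02} defined its Type II counterpart and asked how small it can be made at a given FDR level.

We study this question in the \emph{two-group random mixture model} \cite{ETST01}. The pairs $(\theta_i,X_i)$, $i=1,\dots,n$, are iid. The label $\theta_i$ is $0$ (null) with probability $\pi_0\in(0,1)$ and $1$ (non-null) with probability $\pi_1=1-\pi_0$. Given $\theta_i$, the observation $X_i$ has density $f_{\theta_i}$. Nothing is assumed about $f_0$ and $f_1$. A \emph{decision rule} is a random vector $\delta^n\in\{0,1\}^n$ that is conditionally independent of $\theta^n$ given $X^n$, where $\delta_i=1$ means that hypothesis $i$ is rejected. Its false discovery and false non-discovery proportions are
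\[
\FDP(\delta^n)\triangleq\frac{\sum_i\delta_i(1-\theta_i)}{\sum_i\delta_i},
\qquad
\FNP(\delta^n)\triangleq\frac{\sum_i(1-\delta_i)\theta_i}{\sum_i(1-\delta_i)},
\]
and their expectations are $\FDR(\delta^n)$ and $\FNR(\delta^n)$. Throughout the paper $0/0=0$; accordingly, an expectation conditioned on an event of probability zero is $0$. The quantity to be determined is
\begin{equation}\label{eq:opt}
\optFNR_n(\alpha)\triangleq\inf\{\FNR(\delta^n):\ \FDR(\delta^n)\le\alpha\},\qquad\alpha\in[0,1].
\end{equation}
The infimum includes \emph{compound} rules, in which each decision may depend on all of the data.

\subsection{mFDR and the Neyman-Pearson rule}

Taking expectations before dividing gives the marginal rates
\[
\mFDR(\delta^n)\triangleq\frac{\Expect\sum_i\delta_i(1-\theta_i)}{\Expect\sum_i\delta_i},
\qquad
\mFNR(\delta^n)\triangleq\frac{\Expect\sum_i(1-\delta_i)\theta_i}{\Expect\sum_i(1-\delta_i)},
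\]
and the easier problem
\begin{equation}\label{eq:mopt}
\optmFNR(\alpha)\triangleq\inf\{\mFNR(\delta^n):\ \mFDR(\delta^n)\le\alpha\}.
\end{equation}
Its value is the same for all $n$, and it is solved by thresholding the \emph{local false discovery rates} (Lfdr)
\[
W_i\triangleq\Prob(\theta_i=0\mid X^n)=\frac{\pi_0f_0(X_i)}{\pi_0f_0(X_i)+\pi_1f_1(X_i)}
\]
at a fixed cutoff \cite{SC07,XCML11}. We reprove this in Section~\ref{sec:mFDR}. Under an FDR constraint, in contrast, Heller and Rosset \cite{HR21} showed that the optimal cutoff depends on the whole sample.

To describe the solution of \eqref{eq:mopt}, let $G$ be the cumulative distribution function (CDF) of $W_1$. For $u\in[0,1]$, put $c=\min\{t\in[0,1]:G(t)\ge u\}$, so that $\Prob(W_1<c)\le u\le\Prob(W_1\le c)$. The threshold rule $\delta^{n,u}$ rejects when $W_i<c$, accepts when $W_i>c$, and decides the cases $W_i=c$ by iid coin tosses whose bias makes $\Prob(\delta_i=1)=u$. The Neyman-Pearson rule at level $\alpha$, as specified in \cite[Theorem 6]{NW23}, is
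\[
\NP(\alpha)\triangleq\delta^{n,u^*(\alpha)},
\qquad
u^*(\alpha)\triangleq\sup\{u\in[0,1]:\ \mFDR(\delta^{n,u})\le\alpha\}.
\]

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of Nie and Wu.

\begin{theorem}[{\cite[Theorem 1]{NW23}}]\label{thm:main}
Let $C$ be the greatest convex minorant (GCM) of $\optmFNR$ on $[0,1]$. For every $\alpha\in[0,1]$,
\[
\lim_{n\to\infty}\optFNR_n(\alpha)=C(\alpha).
\]
Moreover, there are levels $0\le\alpha_1\le\alpha\le\alpha_2\le1$, not depending on $n$, for which the rule
\begin{equation}\label{eq:oracle}
\oracle(\alpha)\triangleq
\begin{cases}
\NP(\alpha_1)&\text{with probability }p,\\
\NP(\alpha_2)&\text{with probability }1-p,
\end{cases}
\qquad p=\frac{\alpha_2-\alpha}{\alpha_2-\alpha_1}
\end{equation}
(with $p=1$ if $\alpha_1=\alpha_2$) has $\FDR(\oracle(\alpha))\le\alpha$ for all $n$ and $\FNR(\oracle(\alpha))\to C(\alpha)$.
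\end{theorem}

Their second main result says that the gain from convexification disappears if the FDP must be small with high probability. It takes only a few more lines.

\begin{theorem}[{\cite[Theorem 2]{NW23}}]\label{thm:hp}
Fix $\alpha\in[0,1]$.
\begin{itemize}
\item For every $\epsilon>0$, with probability tending to one, $\NP(\alpha)$ has $\FDP\le\alpha+\epsilon$ and $\FNP\le\optmFNR(\alpha)+\epsilon$.
\item If a sequence of rules has $\Prob(\FDP(\delta^n)>\alpha)\to0$ and $\FNR(\delta^n)\le\beta$, then $\beta\ge\optmFNR(\alpha)$.
\end{itemize}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{NW23}. It first reduces \eqref{eq:opt} to rules that reject the $K$ smallest Lfdr values (their Lemma 7). It then uses the Dvoretzky-Kiefer-Wolfowitz inequality to show that partial averages of the order statistics concentrate uniformly (Lemma 8). This estimate degenerates when $K/n$ is near $0$ or $1$, so those ranges are truncated, and the truncation is removed by continuity (Proposition 11). Further arguments treat the marginal problem (Theorem 6), the regularity of the tradeoff curves (Lemmas 4, 5 and 10), and the endpoint levels.

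Two observations shorten this considerably.
\begin{itemize}
\item Given the data and the decisions, any compound rule is a \emph{single} test, applied to a hypothesis drawn at random from the sample. The inequality that solves the marginal problem therefore also bounds compound rules, once $G$ is replaced by the empirical CDF.
\item With its denominators cleared, that inequality is Lipschitz in the CDF for the $L_1$ norm, however few or many hypotheses are rejected. So nothing has to be truncated, and the only estimate needed is the variance of a binomial variable.
\end{itemize}
All levels $\alpha\in[0,1]$ are handled together.\footnote{In \cite{NW23} the level $\alpha=0$ is settled by stating that both sides equal $\pi_1$. That value requires $\Prob(W_1=0)=0$; for instance, both sides vanish when $f_0$ and $f_1$ have disjoint supports. The theorem itself holds without this condition, as our proof shows.}

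Several ingredients are borrowed. From \cite{NW23} we keep the passage from labels to Lfdr values, the indexing of tests by their rejection probability, the use of Carath\'eodory's theorem, and the positive parts of both theorems, the first of which rests on an identity of Storey \cite{Sto03}. Viewing $n$ decisions as one decision at a random index goes back to Robbins \cite{Rob51}. Inequality \eqref{eq:NP} below is a classical form of the Neyman-Pearson lemma, or of the Hardy-Littlewood rearrangement inequality. The function $A_H$ in it is the unnormalized Lorenz curve of $H$; the convergence of empirical Lorenz curves was studied by Goldie \cite{Gol77}. The $L_1$ bound for the empirical CDF is standard \cite{BL19}. For finitely-valued scores, Benger and Ligett \cite{BL26} describe the region of error rates attainable by a single test. None of these works is needed to read the proof.

\subsection{Organization}

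Section~\ref{sec:prelim} proves the single-test inequality and solves the marginal problem. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:hp}. Section~\ref{sec:ext}, which those proofs do not use, treats dependent data, and Section~\ref{sec:disc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auxiliary definitions and lemmas}\label{sec:aux}

For the CDF $H$ of a distribution on $[0,1]$ and for $u\in[0,1]$, let
\[
A_H(u)\triangleq\int_0^1(u-H(t))_+\,dt,
\qquad
B_H(u)\triangleq\int_0^1(H(t)-u)_+\,dt.
\]
Both are $1$-Lipschitz in $u$, and $1$-Lipschitz in $H$ for the norm $\|\cdot\|_1$ of $L_1[0,1]$. Put
\[
a(u)\triangleq\frac{A_G(u)}{u},\qquad b(u)\triangleq\frac{B_G(u)}{1-u}.
\]
These take values in $[0,1]$. The function $b$ is nonincreasing, since $b(u)=\int_0^1\big(1-\frac{1-G(t)}{1-u}\big)_+dt$ for $u<1$ and $b(1)=0$. On the unit square define
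\[
\phi(x,y)\triangleq\min_{u\in[0,1]}\max\big\{0,\ A_G(u)-ux,\ B_G(u)-(1-u)y\big\},
\qquad
\calR\triangleq\{z\in[0,1]^2:\phi(z)=0\}.
\]
As a minimum of $1$-Lipschitz functions, $\phi$ is continuous, so $\calR$ is compact. Since $A_G(0)=B_G(1)=0$, for $(x,y)\in[0,1]^2$ we have
\begin{equation}\label{eq:R}
(x,y)\in\calR\quad\Longleftrightarrow\quad a(u)\le x\ \text{ and }\ b(u)\le y\ \text{ for some }u\in[0,1].
\end{equation}

\begin{lemma}\label{lmm:single}
Let $Y\in[0,1]$ and $S\in\{0,1\}$ be jointly distributed, where $Y$ has CDF $H$ and $\Prob(S=1)=u$. Then
\begin{equation}\label{eq:NP}
\Expect[SY]\ge A_H(u),\qquad\Expect[(1-S)(1-Y)]\ge B_H(u),
\end{equation}
and consequently
\begin{equation}\label{eq:phi}
\phi\big(\Expect[Y\mid S=1],\ \Expect[1-Y\mid S=0]\big)\le\|H-G\|_1.
\end{equation}
Both parts of \eqref{eq:NP} are equalities if $\{Y<c\}\subset\{S=1\}\subset\{Y\le c\}$ for some $c$.
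\end{lemma}

\begin{proof}
Any two events satisfy $\Prob(E\setminus F)\ge(\Prob(E)-\Prob(F))_+$, with equality if one contains the other. Applying this to $\{S=1\}$ and $\{Y\le t\}$, in both orders, inside the integrals
\[
\Expect[SY]=\int_0^1\Prob(S=1,\,Y>t)\,dt,
\qquad
\Expect[(1-S)(1-Y)]=\int_0^1\Prob(Y\le t,\,S=0)\,dt
\]
gives \eqref{eq:NP} and the equality case. If $(x,y)$ is the argument of $\phi$ in \eqref{eq:phi}, then \eqref{eq:NP} reads $ux\ge A_H(u)$ and $(1-u)y\ge B_H(u)$. Replacing $H$ by $G$ changes the right sides by at most $\|H-G\|_1$, which proves \eqref{eq:phi}.
\end{proof}

\subsection{Optimal mFDR control}\label{sec:mFDR}

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else. By the definition of a decision rule,
\begin{equation}\label{eq:post}
\Prob(\theta_i=0\mid X^n,\delta^n)=W_i.
\end{equation}
Our first application of Lemma~\ref{lmm:single} is to the pair $(Y,S)=(W_I,\delta_I)$.

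\begin{proposition}\label{prop:marginal}
The rule $\delta^{n,u}$ has $\mFDR=a(u)$ and $\mFNR=b(u)$. For all $n$ and $\alpha\in[0,1]$, we have $a(u^*(\alpha))\le\alpha$ and $b(u^*(\alpha))=\optmFNR(\alpha)$. Moreover,
\begin{equation}\label{eq:epi}
\calR=\{(x,y)\in[0,1]^2:\ y\ge\optmFNR(x)\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:post}, every rule has
\[
(\mFDR,\mFNR)=\big(\Expect[W_I\mid\delta_I=1],\ \Expect[1-W_I\mid\delta_I=0]\big).
\]
Since $W_I$ has CDF $G$, Lemma~\ref{lmm:single} shows that this point lies in $\calR$, and that it equals $(a(u),b(u))$ for $\delta^{n,u}$. The set $\{u:a(u)\le\alpha\}=\{u:A_G(u)\le\alpha u\}$ is closed and contains $0$, so it contains its supremum $u^*(\alpha)$. As $b$ is nonincreasing, \eqref{eq:R} says that $(\alpha,y)\in\calR$ exactly when $b(u^*(\alpha))\le y\le1$. Any rule with $\mFDR\le\alpha$ has $(\alpha,\mFNR)\in\calR$ by \eqref{eq:R}, hence $\mFNR\ge b(u^*(\alpha))$, and $\NP(\alpha)$ attains this bound.
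\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Our second application of Lemma~\ref{lmm:single} is to the same pair $(W_I,\delta_I)$, now conditionally on the data and the decisions. For any rule, define the random point
\[
Z(\delta^n)\triangleq\Expect\big[(\FDP(\delta^n),\FNP(\delta^n))\mid X^n,\delta^n\big]\in[0,1]^2,
\]
whose mean is $(\FDR(\delta^n),\FNR(\delta^n))$.

\begin{proposition}\label{prop:key}
Every rule satisfies $\Expect[\phi(Z(\delta^n))]\le\frac1{2\sqrt n}$. Hence, given rules $\delta^n$ for infinitely many $n$, there is a subsequence along which $Z(\delta^n)$ converges in distribution to a random point of $\calR$.
\end{proposition}

\begin{proof}
By \eqref{eq:post},
\[
Z(\delta^n)=\left(\frac{\sum_i\delta_iW_i}{\sum_i\delta_i},\ \frac{\sum_i(1-\delta_i)(1-W_i)}{\sum_i(1-\delta_i)}\right).
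\]
Fix $(X^n,\delta^n)$, so that only $I$ is random. Then this point is the argument of $\phi$ in \eqref{eq:phi} for $(Y,S)=(W_I,\delta_I)$, and $W_I$ has CDF $G_n(t)\triangleq\frac1n\sum_i\indc{W_i\le t}$. Therefore
\begin{equation}\label{eq:key}
\phi(Z(\delta^n))\le\|G_n-G\|_1.
\end{equation}
For each $t$, the variable $G_n(t)$ has mean $G(t)$ and variance at most $\frac1{4n}$, so $\Expect|G_n(t)-G(t)|\le\frac1{2\sqrt n}$. Integrating over $t$ proves the first claim.

Every sequence of distributions on the unit square has a weakly convergent subsequence (Helly's theorem). Since $\phi$ is continuous and bounded, any limit $Z$ of $Z(\delta^n)$ has $\Expect[\phi(Z)]=0$. As $\phi\ge0$, this means $Z\in\calR$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the convex hull.}
By Carath\'eodory's theorem, the convex hull $\conv\calR$ is the union of the (possibly degenerate) triangles with vertices in $\calR$; in particular it is compact. Its lower boundary $x\mapsto\min\{y:(x,y)\in\conv\calR\}$ is a convex minorant of $\optmFNR$ by \eqref{eq:epi}. It is the greatest one, because the epigraph of any convex minorant contains $\calR$ and hence $\conv\calR$. So this boundary is $C$. Rejecting everything gives $\optmFNR(1)=0$. Thus $C\ge0=C(1)$, and by convexity $C$ is nonincreasing.

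The point $(\alpha,C(\alpha))$ lies in one of the triangles. It lies on a side of that triangle, since no point of the triangle is directly below it. Let $\alpha_1\le\alpha_2$ be the first coordinates of the endpoints of this side. Then $\alpha_1\le\alpha\le\alpha_2$, and by \eqref{eq:epi}, with $p$ as in \eqref{eq:oracle},
\begin{equation}\label{eq:two}
p\alpha_1+(1-p)\alpha_2=\alpha,
\qquad
p\,\optmFNR(\alpha_1)+(1-p)\,\optmFNR(\alpha_2)\le C(\alpha).
\end{equation}

\emph{Step 2: the positive direction.}
Under $\delta^{n,u}$ the pairs $(\theta_i,\delta_i)$ are iid. So, given all the decisions, each rejected hypothesis is null with probability $\Prob(\theta_1=0\mid\delta_1=1)=a(u)$. The conditional mean of the FDP is thus $a(u)$, or $0$ if nothing is rejected. Hence $\FDR(\delta^{n,u})\le a(u)$, and in the same way $\FNR(\delta^{n,u})\le b(u)$. Both rates are linear under mixing of rules, so Proposition~\ref{prop:marginal} and \eqref{eq:two} give, for every $n$,
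\begin{equation}\label{eq:upper}
\FDR(\oracle(\alpha))\le\alpha,
\qquad
\optFNR_n(\alpha)\le\FNR(\oracle(\alpha))\le C(\alpha).
\end{equation}

\emph{Step 3: the converse.}
Let $y=\liminf_n\optFNR_n(\alpha)$. Along a subsequence, choose rules with $\FDR(\delta^n)\le\alpha$ and $\FNR(\delta^n)\to y$. By Proposition~\ref{prop:key} we may assume that $Z(\delta^n)$ converges in distribution to a random point $Z\in\calR$. The means converge as well, so $\Expect Z=(x,y)$ for some $x\le\alpha$. Since $\conv\calR$ is closed and convex, it contains $\Expect Z$. Hence $y\ge C(x)\ge C(\alpha)$. Together with \eqref{eq:upper}, this shows that both $\optFNR_n(\alpha)$ and $\FNR(\oracle(\alpha))$ tend to $C(\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hp}}

For the positive part, let $u=u^*(\alpha)$. Apply the law of large numbers to the numerators and denominators of the FDP and FNP of $\delta^{n,u}$. By Proposition~\ref{prop:marginal}, the two proportions converge in probability to $a(u)\le\alpha$ and $b(u)=\optmFNR(\alpha)$. (If $u=0$, then $\FDP=0=a(0)$ almost surely; if $u=1$, then $\FNP=0=b(1)$.)

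For the converse, use Proposition~\ref{prop:key} to pass to a subsequence along which $Z(\delta^n)=(\xi_n,\eta_n)$ converges in distribution to $(\xi,\eta)\in\calR$. By Jensen's inequality,
\[
\Expect(\xi_n-\alpha)_+\le\Expect(\FDP(\delta^n)-\alpha)_+\le\Prob(\FDP(\delta^n)>\alpha)\to0.
\]
So $\xi\le\alpha$ almost surely, and \eqref{eq:epi} gives $\eta\ge\optmFNR(\xi)\ge\optmFNR(\alpha)$. Therefore $\beta\ge\lim\Expect\eta_n=\Expect\eta\ge\optmFNR(\alpha)$. \qed

\section{Extensions}\label{sec:ext}

Nie and Wu \cite[Section 7]{NW23} leave open whether the GCM relation survives in hidden Markov models, where mFDR control was studied in \cite{SC09}. Since \eqref{eq:key} does not use independence, our argument answers this question for all levels in $(0,1)$.

Let $(\theta_i,X_i)_{i\in\mathbb Z}$ be any stationary ergodic process, for example a hidden Markov model with a stationary irreducible label chain. Rules still see only $X^n=(X_1,\dots,X_n)$. The value of \eqref{eq:mopt} may now depend on $n$, and we write it as $\optmFNR_n(\alpha)$. Following the treatment of hidden Markov models in \cite{ACG22}, we compare $W_i=\Prob(\theta_i=0\mid X^n)$ with the limiting posterior probability
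\[
V_i\triangleq\Prob\big(\theta_i=0\mid(X_j)_{j\in\mathbb Z}\big).
\]
Let $G$ be the CDF of $V_0$, define $a,b,\phi,\calR$ from $G$ as in Section~\ref{sec:aux}, and put
\[
m(\alpha)\triangleq\min\{b(u):a(u)\le\alpha\}.
\]
As before, the minimum is attained at the largest feasible $u$, we have $m(1)=0$, and $\calR$ is the part of the unit square where $y\ge m(x)$. So Step 1 of Section~\ref{sec:proofmain} applies with $m$ in place of $\optmFNR$.

\begin{theorem}\label{thm:ergodic}
In the stationary ergodic model, let $C$ be the GCM of $m$ and let $\alpha\in(0,1)$. Then $\optFNR_n(\alpha)\to C(\alpha)$. If $m$ is continuous at $\alpha$, then also $\optmFNR_n(\alpha)\to m(\alpha)$.
\end{theorem}

\begin{proof}
We first show that the empirical CDF $G_n$ of $W_1,\dots,W_n$ satisfies
\begin{equation}\label{eq:L1}
\Expect\|G_n-G\|_1\to0.
\end{equation}
Let $\epsilon_r$ be the $L_2$ distance between $V_0$ and $\Expect[V_0\mid X_{-r},\dots,X_r]$. By martingale convergence, $\epsilon_r\to0$. Since $W_i=\Expect[V_i\mid X^n]$ is the best $L_2$ approximation of $V_i$ by a function of $X^n$, stationarity gives $\Expect|W_i-V_i|\le\epsilon_r$ for $r<i\le n-r$. Thus the empirical CDF $\widetilde G_n$ of $V_1,\dots,V_n$ satisfies
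\[
\Expect\|G_n-\widetilde G_n\|_1\le\frac1n\sum_{i=1}^n\Expect|W_i-V_i|\le\epsilon_r+\frac{2r}n.
\]
The ergodic theorem gives $\Expect|\widetilde G_n(t)-G(t)|\to0$ for each $t$, so $\Expect\|\widetilde G_n-G\|_1\to0$ by bounded convergence. Letting $n\to\infty$ and then $r\to\infty$ proves \eqref{eq:L1}.

For the lower bounds, \eqref{eq:key} and \eqref{eq:L1} yield the second claim of Proposition~\ref{prop:key}, so Step 3 gives $\liminf\optFNR_n(\alpha)\ge C(\alpha)$. Unconditionally $W_I$ has CDF $\Expect G_n$, so by Lemma~\ref{lmm:single} every rule has $\phi(\mFDR,\mFNR)\le\|\Expect G_n-G\|_1\to0$. All limit points of $(\mFDR,\mFNR)$ therefore lie in $\calR$, and $\liminf\optmFNR_n(\alpha)\ge m(\alpha)$.

For the upper bounds, fix $u\in[0,1]$, put $u_n=\lfloor nu\rfloor/n$, and reject the $nu_n$ hypotheses with the smallest $W_i$, breaking ties by index. The number of rejections is not random. Hence the equality case of Lemma~\ref{lmm:single}, applied given $X^n$, and \eqref{eq:L1} give
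\[
\FDR=\mFDR=\frac{\Expect A_{G_n}(u_n)}{u_n}\to a(u),
\qquad
\FNR=\mFNR=\frac{\Expect B_{G_n}(u_n)}{1-u_n}\to b(u).
\]
This includes $u\in\{0,1\}$, where $u_n=u$. Now fix $0\le\alpha'<\alpha$. If $u$ attains $m(\alpha')$, this rule has $\mFDR\le\alpha$ for large $n$, so $\limsup\optmFNR_n(\alpha)\le m(\alpha')$. Mixing two such rules according to \eqref{eq:two} at level $\alpha'$ gives $\limsup\optFNR_n(\alpha)\le C(\alpha')$ in the same way. Finally let $\alpha'\uparrow\alpha$; the convex function $C$ is continuous on $(0,1)$.
\end{proof}

\section{Conclusions and Discussions}\label{sec:disc}

Both theorems of Nie and Wu follow from one fact: the posterior error proportions of any rule lie, asymptotically, in the region $\calR$ attainable by a single test. An FDR constraint restricts only the mean of this random point, which can be anywhere in $\conv\calR$. A high-probability constraint restricts the point itself, which leaves $\calR$. The model enters only through the convergence of the empirical distribution of the Lfdr values to a deterministic limit. When that limit is random, as it can be for non-ergodic data, Theorem~\ref{thm:ergodic} does not apply, and we have not treated this case.

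\end{document}
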